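\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\alg}{G_{\textsc{alg}}}
\newcommand{\opt}{G_{\textsc{max}}}
\newcommand{\regret}[1]{\textsc{regret}_{#1}}
\newcommand{\eps}{\epsilon}

\title{Multi-scale Online Learning by Following the Perturbed Leader}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multi-scale online learning every action has its own reward range. For
non-negative rewards, Bubeck, Devanur, Huang and Niazadeh proved that the regret
to an action can be bounded in terms of \emph{that action's range alone}. We
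give a short, self-contained proof of their theorem, with an explicit constant,
for any prior on a finite or countable action set. The algorithm follows a
perturbed leader, and its analysis consists of a ratio of two exponential tails,
a telescoping sum and a union bound. The same inequality yields their bandit
bounds for non-negative rewards.
\end{abstract}

\noindent\textbf{Keywords:} online learning, multi-scale learning, perturbed
leader, online auctions, bandit feedback

\section{Introduction}

Suppose a seller quotes a price to each buyer in a long sequence, and wants to
earn nearly as much as the best fixed price would have. A price $p$ never earns
more than $p$ in a round. A standard experts algorithm ignores this, and its
regret grows with the highest price on the menu even if nobody ever pays that
price.

\citet{BDHN} removed this defect. If action $i$ has rewards in $[0,c_i]$ and
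prior weight $\pi_i$, their algorithm earns a $1-\eps$ fraction of the total
reward of $i$, less $O\big(\frac{c_i}{\eps}\log\frac{1}{\eps\pi_i}\big)$, for
all $i$ at once. Their proof uses mirror descent with a weighted entropy. It
solves for a Bregman projection, applies the mirror descent regret inequality,
estimates a second-order term, and then mixes the prior into both the initial
point and the benchmark so that the other ranges cancel. Their appendix gives a
direct version of the same calculation.

\begin{quote}
\textbf{Question:} \emph{is there an elementary reason why the ranges of the
other actions do not matter?}
\end{quote}

\subsection{Multi-scale learning by perturbation}

Give each action a random head start, proportional to its range, and follow the
leader. The classical analysis of such an algorithm loses the expectation of the
largest head start, and this depends on all the ranges. We never take that
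expectation. We shift the head starts down until, with probability at least
$1-\eps^2$, none is positive. On this event the largest head start costs
nothing. Off this event we use only that rewards are non-negative. A large head
start therefore costs a factor $1-\eps^2$, \emph{however large it is}.

\begin{quote}
\textbf{Main result (informal):} \emph{following the leader with shifted
exponential head starts achieves the multi-scale regret bound of \citet{BDHN}.}
\end{quote}

The proof takes two paragraphs (Section~\ref{sec:analysis}) and relies on no
earlier regret bound. It involves no regularizer, projection, second-order term
or mixed benchmark.

\subsection{Other related work}

Following the perturbed leader goes back to \citet{Hannan}. Exponential
perturbations, and the division of the analysis into a stability step and a
``be the leader'' step, are from \citet{KV}; see \citet{Hartline} for a recent
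exposition. Two papers are closest to ours. \citet{BH} scale each expert's
perturbation by its own range, and obtain online auctions whose additive loss is
proportional to the highest value. \citet{HP} shift exponential perturbations by
the logarithm of a prior on countably many experts, and control their maximum by
a union bound. Our stability step is the argument of their Theorem~4, written
for rewards. They also consider expert-dependent learning rates, where their
``be the leader'' bound pays the reciprocal of the smallest rate; in our setting
this is about $\max_j c_j/\eps$. What we add to these ingredients is the further
shift, and the step of discarding the event that a head start is positive.

Multi-scale learning has also been studied with rewards of either sign.
\citet{FKMS} use range-dependent perturbations and penalties inside a random
playout algorithm, which solves a min-max problem in each round. \citet{CO}
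reduce the problem to parameter-free online optimization. \citet{CLW},
\citet{PK} and the monograph of \citet{Orabona} develop the weighted entropy
approach. The signed problem is different from ours: \citet{BDHN} show that some
dependence on the ratio of the ranges is unavoidable there, at least for short
horizons.

\paragraph{Organization}
Section~\ref{sec:full} states and proves the main theorem
(Theorem~\ref{thm:main}) and applies it to the single buyer auction.
Section~\ref{sec:bandit} derives the bandit bounds (Theorem~\ref{thm:bandit}).

\section{Full Information Multi-scale Learning}
\label{sec:full}

\subsection{The framework}

Let $A$ be a finite or countable set of actions, with known ranges $c_j$ and a
prior distribution $\pi$. In round $t=1,\dots,T$ the algorithm picks $i_t\in A$.
Simultaneously an adversary, who may know the past, picks rewards
$g_j(t)\in[0,c_j]$ for all $j\in A$. The algorithm earns $g_{i_t}(t)$ and sees
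all the rewards. Write
\[
G_j(t)=\sum_{\tau\le t}g_j(\tau),\qquad G_j=G_j(T),\qquad
\alg=\sum_{t\le T}g_{i_t}(t),\qquad \regret{j}=G_j-\alg .
\]
There is nothing to prove about an action with $c_j=0$ or $\pi_j=0$, so we
delete such actions. We will use only that $\sum_j\pi_j\le1$.

\subsection{Multi-scale regret bounds}

The following is Theorem~1 of \citet{BDHN}, with the constant made explicit.

\begin{theorem}[Main Result]
\label{thm:main}
For any ranges, any prior $\pi$ and any $0<\eps\le1$,
Algorithm~\ref{alg:mspl} satisfies
\[
\forall i\in A:\qquad
\ex{\regret{i}}\le\eps\cdot\ex{G_i}
+\frac{2}{\eps}\ln\Big(\frac{1}{\eps\pi_i}\Big)\cdot c_i .
\]
\end{theorem}

\begin{remark}
If the rewards are fixed in advance, then $\ex{G_i}=G_i$. With $k\ge2$ actions,
the uniform prior and $\eps=\min\{1,\sqrt{\ln(kT)/T}\}$ give the purely additive
bound $O\big(c_i\sqrt{T\log(kT)}\big)$.
\end{remark}

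We describe the algorithm in Section~\ref{sec:alg} and analyze it in
Section~\ref{sec:analysis}, taking $A$ finite. For infinite $A$ one must also
make sure that a leader exists, which is done in Section~\ref{sec:countable}.

\subsection{Multi-Scale Perturbed Leader (MSPL) algorithm}
\label{sec:alg}

\begin{algorithm}[h]
\caption{MSPL}
\label{alg:mspl}
\begin{algorithmic}[1]
\State \textbf{input} ranges $c_j$, prior $\pi$, parameter $0<\eps\le1$.
\State Let $b_j=c_j\log_{1+\eps}\frac{1}{\eps^2\pi_j}$ for all $j\in A$.
\For{$t=1,\dots,T$}
\State Draw fresh independent $U_j$ uniformly from $(0,1)$, and let
$X_j=c_j\log_{1+\eps}\frac{1}{U_j}-b_j$.
\State Play the action $j$ that maximizes $G_j(t-1)+X_j$.
\EndFor
\end{algorithmic}
\end{algorithm}

By construction, the head starts $X_j$ satisfy
\begin{equation}
\label{eq:tail}
X_j\ge-b_j
\qquad\text{and}\qquad
\Pr[X_j>x]=\min\big\{1,\ \eps^2\pi_j(1+\eps)^{-x/c_j}\big\}
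\quad\text{for all }x .
\end{equation}
Ties have probability zero. Let $p_j(t)$ be the probability that MSPL plays $j$
in round $t$, given the past. It is a function of the rewards in rounds
$1,\dots,t-1$ only.

\subsection{Regret analysis}
\label{sec:analysis}

We prove an inequality that needs no upper bound on the rewards, so that it also
serves in the bandit setting.

\begin{proposition}
\label{prop:main}
For every fixed sequence of non-negative rewards and every $i\in A$,
\[
\sum_{t\le T}\sum_{j\in A}(1+\eps)^{g_j(t)/c_j}\,p_j(t)\,g_j(t)
\ \ge\ (1-\eps^2)(G_i-b_i).
\]
\end{proposition}

\begin{proof}
Draw the head starts once. For $0\le t\le T$, let $S_j(t)=G_j(t)+X_j$ be the
score of $j$, let $M_t$ be the highest score, and let $L_t$ be the action that
attains it. Then $p_j(t)=\Pr[L_{t-1}=j]$. We show that the expectation of
$R=\sum_{t=1}^{T}g_{L_t}(t)$ lies between the two sides.

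\emph{Upper bound.} Fix $j$ and $t$, condition on all head starts but $X_j$, and
let $\theta=\max_{\ell\ne j}S_\ell(t-1)-G_j(t-1)$. Then $L_{t-1}=j$ if
$X_j>\theta$. The other scores cannot decrease, so $L_t=j$ only if
$X_j>\theta-g_j(t)$. By \eqref{eq:tail}, lowering the threshold by $g_j(t)$
multiplies the tail probability by at most $(1+\eps)^{g_j(t)/c_j}$. Hence
\[
\Pr[L_t=j]\le(1+\eps)^{g_j(t)/c_j}\,p_j(t).
\]
Multiplying by $g_j(t)$ and summing shows that $\ex{R}$ is at most the left-hand
side.

\emph{Lower bound.} We have
$M_t=S_{L_t}(t-1)+g_{L_t}(t)\le M_{t-1}+g_{L_t}(t)$. Summing over $t$,
\[
R\ \ge\ M_T-M_0\ \ge\ G_i-b_i-M_0 .
\]
By \eqref{eq:tail}, $\Pr[M_0>0]\le\sum_j\eps^2\pi_j\le\eps^2$. So
$R\ge G_i-b_i$ with probability at least $1-\eps^2$, and $R\ge0$ always.
Therefore $\ex{R}\ge(1-\eps^2)\max\{G_i-b_i,0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use $g_j(t)\le c_j$ in Proposition~\ref{prop:main} and divide by $1+\eps$:
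\[
\sum_{t,j}p_j(t)\,g_j(t)\ \ge\ (1-\eps)(G_i-b_i).
\]
This holds for every reward sequence, and so for the one the adversary produces.
The left-hand side has expectation $\ex{\alg}$, so
$\ex{\regret{i}}\le\eps\,\ex{G_i}+(1-\eps)b_i$. Finally,
$\ln(1+\eps)\ge\eps(1-\eps)$ gives
$(1-\eps)b_i\le\frac{c_i}{\eps}\ln\frac{1}{\eps^2\pi_i}
\le\frac{2c_i}{\eps}\ln\frac{1}{\eps\pi_i}$.
\end{proof}

\subsection{Countably many actions}
\label{sec:countable}

If $A$ is infinite, add a null action whose head start and rewards are all zero.
Since $G_j(t)\le c_jt$, \eqref{eq:tail} gives
$\sum_j\Pr[S_j(t)>0]\le\eps^2(1+\eps)^t<\infty$. Almost surely, then, only
finitely many scores are positive, and there is a unique leader. When the null
action leads, MSPL plays an arbitrary action of $A$, which earns at least zero.
The null action contributes nothing to $R$ and does not affect the event
$M_0>0$. Both proofs above thus apply unchanged, except that $\ex{\alg}$ is now
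at least the expectation of $\sum_{t,j}p_j(t)g_j(t)$. This completes the proof
of Theorem~\ref{thm:main}. The ranges need not be bounded above or away from
zero.

\subsection{An application: online single buyer auction}

\paragraph{The setup.}
Fix a sequence of values $v(t)\ge1$, with no upper bound known to the seller. A
price $p$ earns $p\cdot\mathbf{1}(v(t)\ge p)$ in round $t$, after which $v(t)$
is revealed. Let $p^*\ge1$ be the best fixed price and $\opt$ its revenue.

\begin{corollary}
\label{cor:auction}
For every $0<\eps\le1$ there is an algorithm with
\[
\ex{\alg}\ \ge\ (1-2\eps)\,\opt
-O\Big(\frac{p^*}{\eps}\log\frac{2+\ln p^*}{\eps}\Big).
\]
\end{corollary}

\begin{proof}
Run MSPL on the prices $c_j=(1+\eps)^j$, $j\ge0$, with
$\pi_j=\frac{1}{(j+1)(j+2)}$. The index $i=\lfloor\log_{1+\eps}p^*\rfloor$
satisfies $c_i\le p^*$, $G_i\ge\opt/(1+\eps)$ and $i\le2\ln(p^*)/\eps$. Apply
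Theorem~\ref{thm:main} to it.
\end{proof}

This covers both single buyer bounds of \citet{BDHN}, who use separate
algorithms for a known and an unknown highest value.

\begin{remark}
Each round needs only finitely many random draws. A price above all the values
seen so far can lead only if $X_j>0$, and these events are independent with
probabilities $\eps^2\pi_j\le\frac12$. To sample them, take a
$\mathrm{Poisson}(2\eps^2)$ number of draws from $\pi$. The indices appear
independently, with probabilities $r_j=1-e^{-2\eps^2\pi_j}\ge\eps^2\pi_j$. Keep
each index that appears with probability $\eps^2\pi_j/r_j$. Given $X_j>0$, the
head start is distributed as $c_j\log_{1+\eps}(1/U)$ with $U$ uniform.
\end{remark}

\section{Multi-scale Learning with Bandit Feedback}
\label{sec:bandit}

Now there are $k\ge2$ actions, the rewards $g_j(t)\in[0,c_j]$ are fixed in
advance, and the algorithm sees only $g_{i_t}(t)$.

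\subsection{Bandit regret bounds}

\begin{theorem}
\label{thm:bandit}
Let $0<\eps\le1$ and
$\beta=\log_{1+\eps}(k/\eps^2)=O\big(\frac1\eps\log\frac k\eps\big)$. The
Bandit-MSPL algorithm with scale parameter $s$ satisfies the following.
\begin{itemize}
\item If $s=k$, then $\ex{\regret{i^*}}\le4\eps\,G_{i^*}+k\beta\,c_{i^*}$ for
$i^*\in\arg\max_jG_j$.
\item If $s=k/\eps$, then $\ex{\regret{i}}\le2\eps\,G_i+\frac k\eps\beta\,c_i$
for all $i\in A$.
\end{itemize}
\end{theorem}

Replacing $\eps$ by $\eps/4$ gives the two bandit bounds of \citet{BDHN} for
non-negative rewards. Their proof likewise uses one tuning for each bound.

\subsection{Bandit-MSPL algorithm}

As in \citet{ACFS} and \citet{BDHN}, we combine uniform exploration with
importance weighting. Run MSPL with the uniform prior and ranges $sc_j$. In
round $t$, compute its probabilities $p_j(t)$, each of which is a
one-dimensional integral. Draw $i_t$ from $q(t)$ and feed MSPL the estimates
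$\tilde g(t)$, where
\[
q_j(t)=(1-\eps)\,p_j(t)+\frac\eps k,\qquad
\tilde g_j(t)=\frac{g_j(t)}{q_j(t)}\cdot\mathbf{1}(i_t=j).
\]

\subsection{Regret analysis -- proof of Theorem~\ref{thm:bandit}}

\begin{proof}
Apply Proposition~\ref{prop:main} to the realized estimates. In round $t$ only
the term $j=i_t$ can be non-zero. Its exponent is at most
$y_t=1/(s\,q_{i_t}(t))$, and
$(1-\eps)\,p_{i_t}(t)\,\tilde g_{i_t}(t)\le g_{i_t}(t)$. Multiply by $1-\eps$
and take expectations. Since the estimates are unbiased,
\begin{equation}
\label{eq:bandit}
\ex{\sum_{t\le T}(1+\eps)^{y_t}g_{i_t}(t)}
\ \ge\ (1-\eps)(1-\eps^2)(G_i-s\beta c_i).
\end{equation}

If $s=k$, then $\eps y_t\le1$, so $(1+\eps)^{y_t}\le e^{\eps y_t}\le1+2\eps y_t$.
The left-hand side of \eqref{eq:bandit} is then at most
$\ex{\alg}+\frac{2\eps}{k}\sum_jG_j\le\ex{\alg}+2\eps G_{i^*}$. The right-hand
side is at least $(1-2\eps)G_i-s\beta c_i$. Taking $i=i^*$ gives the first
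bound.

If $s=k/\eps$, then $y_t\le1$. Dividing \eqref{eq:bandit} by $1+\eps$ gives
$\ex{\alg}\ge(1-\eps)^2(G_i-s\beta c_i)$, which implies the second bound.
\end{proof}

\section{Conclusion}

With non-negative rewards, an event of small probability can cost only a small
fraction of the benchmark, whatever the scale of the action that causes it. This
observation turns the classical perturbed leader analysis into a proof of the
multi-scale theorem. Non-negativity enters in both halves of the argument, and
we make no claim about the separate results of \citet{BDHN} for symmetric
ranges.

\end{document}
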